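\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\renewcommand{\paragraph}[1]{\medskip\par\noindent\textbf{#1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\PT}{P\v{a}tra\c{s}cu and Thorup}

\title{Short Proofs for Simple Tabulation Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple tabulation takes a few lines to implement, but its analysis has been
much harder to explain. \PT\ proved that it supports cuckoo hashing of $n$
keys with failure probability $O(n^{-1/3})$, and that this is tight. Their
proof, and the shorter one by Aamand, Knudsen, and Thorup, both examine the
ways in which several dependencies among the keys can overlap.

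We give a self-contained proof that never compares two dependencies. A
dimension argument shows that every obstruction contains two walks that can be
counted one after the other. The same tools give short proofs of the
concentration and minwise theorems of \PT, the latter without its logarithmic
factors.
\end{abstract}

\section{Introduction}

A hash function is most useful when it is fast and when the reasons to trust
it are easy to check. Simple tabulation, which goes back to
Zobrist~\cite{Zob70}, meets the first requirement. A key $x\in\Sigma^c$ has
$c=O(1)$ characters, each position has its own table of independent random bit
strings, and
\[ h(x)=T_1[x_1]\oplus\cdots\oplus T_c[x_c]. \]
The scheme is only 3-independent. Nevertheless, \PT~\cite{PT12} showed that it
works for cuckoo hashing, gives Chernoff-type concentration, and is nearly
minwise independent.

The deepest of these results, and our main subject, is the one on cuckoo
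hashing~\cite{PR04}. Here we have two arrays of $m$ cells and two independent
hash functions $h_0,h_1$. Each key $x$ must be given either cell $h_0(x)$ of
the first array or cell $h_1(x)$ of the second, and no cell may be shared. The
original analysis is an encoding argument that ends in eight cases.

The simplest previous proof that we know is due to Aamand, Knudsen, and
Thorup~\cite{AKT18}. They start from the classification of minimal
obstructions, exclude long trails, and then count independent double cycles,
``lassos,'' and ``tridents.'' A trident comes with three dependent keys, and a
sequence of further union bounds narrows down the sizes of the three
dependencies, their intersections, and the leaves they involve. These steps
rely on a bound from~\cite{DKRT15} for zero-sum tuples of every even length.

\subsection{Our results}

We prove the three theorems stated in the introduction of~\cite{PT12}, using
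nothing beyond textbook facts. Throughout, $S$ is a fixed set of $n$ keys, $m$
is a power of two, and hidden constants may depend on the constants $c$,
$\eps$, and $\gamma$.

\paragraph{Cuckoo hashing}
Our main contribution is a new proof of the following.

\begin{theorem}[\cite{PT12}]\label{thm:cuckoo}
Let $m\ge(1+\eps)n$ for a constant $\eps>0$. With two independent simple
tabulation functions, cuckoo hashing fails on $S$ with probability
$O(n^{-1/3})$. For $c\ge2$ and $m=O(n)$, some sets have failure probability
$\Omega(n^{-1/3})$.
\end{theorem}

View the keys as edges between their two cells. We walk inside an obstruction
until we close a cycle, or until our keys linearly span another key. We call
such a walk a \emph{seed}, and the expected number of seeds is $O(1)$. If some
key of the obstruction is still outside the span, we start a second walk, the
\emph{tail}, which must run into a dependency of its own. This costs a factor
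$O(n^{-1/3})$. The new step is Lemma~\ref{lem:room}: the seed can always be
chosen to leave a key outside its span. This deterministic lemma replaces both
the classification of obstructions and the analysis of tridents. In addition,
we only count zero-sum tuples of length four, and we need no cutoff on the
length of walks.

Several ingredients are borrowed. The linear view of dependence is from Thorup
and Zhang~\cite{TZ12}. The treatment of heavy differences in
\S\ref{sec:heavy} is from~\cite{AKT18}, and corresponds to the ``easy way
out'' of~\cite{PT12}. That a dependent key saves a factor $n$ is also used
in~\cite{AKT18}. Resuming an exploration from a key in the span appears in
Dahlgaard et al.~\cite{DKRT16}.

\paragraph{Concentration}
The second theorem concerns the number of keys in a bin.

\begin{theorem}[\cite{PT12}]\label{thm:conc}
Hash $S$ into $m$ bins by simple tabulation, let $\mu=n/m$, and let $\gamma>0$
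be constant. Let $X$ be the load of a bin chosen as a function of $h(q)$,
where $q\notin S$. If $m\ge n^{1-1/(2c)}$, then
\begin{align}
\Pr[|X-\mu|>\delta\mu]&<2e^{-\Omega(\delta^2\mu)}+m^{-\gamma}
  &&\text{for }\delta\le1,\label{eq:small}\\
\Pr[X>(1+\delta)\mu]&<(1+\delta)^{-\Omega((1+\delta)\mu)}+m^{-\gamma}
  &&\text{for }\delta=\Omega(1).\label{eq:large}
\end{align}
For any $m\le n$, all loads are $\mu\pm O(\sqrt\mu\log^c n)$ with probability
at least $1-n^{-\gamma}$.
\end{theorem}

Our proof of \eqref{eq:small} and \eqref{eq:large} is a condensed version of
the original. For the last claim, a variance bound replaces the original
decomposition into size levels, leaving a short induction on the characters.
More elaborate inductions of this kind give more general bounds
in~\cite{AKKRT20,HT22}.

\paragraph{Minwise independence}
As in the analysis of~\cite{PT12}, hash values are now binary fractions of
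infinite precision. The bias proved there is $O(n^{-1/c}\log^2n)$.

\begin{theorem}\label{thm:min}
For $q\notin S$, simple tabulation has
$\Pr[h(q)<\min h(S)]=(1\pm O(n^{-1/c}))/n$.
\end{theorem}

The closest earlier work is by Dahlgaard and Thorup~\cite{DT14}, who avoid the
induction of~\cite{PT12} in the case of twisted tabulation, and by Aamand and
Thorup~\cite{AT19}, who estimate the probability that a bin is empty up to an
additive error. We use Cauchy--Schwarz to make such an error shrink along with
the probability itself.

\paragraph{Notation}
A \emph{position-character} is an element of $[c]\times\Sigma$. We identify a
key with the vector in $\mathbb F_2^{[c]\times\Sigma}$ that marks its $c$
position-characters. Then $h$ is a uniformly random linear map. We write
$\spn X$ for the span of $X$, and call keys \emph{independent} when they are
linearly independent. If some vectors are linearly independent modulo a
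subspace $W$, their hash values are uniform and mutually independent, even
given the restriction of $h$ to $W$.

A sum of an odd number of keys has odd weight in every position, so it is not
zero. In particular, any three distinct keys are independent. For a vector
$d$, let $r(d)$ be the number of $x\in S$ with $x\oplus d\in S$.

\section{Two Counting Lemmas}

We need two facts about keys as vectors. The second is the combinatorial
content of the known fourth moment bounds~\cite{BCLMO10,PT12,DKRT15}.

\begin{lemma}\label{lem:span}
The span of $k$ keys contains at most $(k+1)^{tc}$ vectors that are sums of
$t$ keys from $\Sigma^c$.
\end{lemma}

\begin{proof}
In each position, such a vector marks at most $t$ characters. They are among
the at most $k$ characters that the given keys use there.
\end{proof}

\begin{lemma}\label{lem:quad}
For every vector $w$, at most $3^cn^2$ quadruples in $S^4$ have sum $w$. In
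particular, $\sum_d r(d)^2\le3^cn^2$.
\end{lemma}

\begin{proof}
The number of quadruples is $\sum_d r(d)r(d\oplus w)\le\sum_d r(d)^2$, so we
may assume $w=0$. If $x\oplus y\oplus x'\oplus y'=0$, the four characters in
each position form two equal pairs. Fix one of the $3^c$ patterns of pairings,
and let $I$ be the set of positions where $x$ is paired with $y$. Then $x,y$
have a common restriction $a$ to $I$, and $x',y'$ have a common restriction
$b$. Outside $I$, the pattern matches the characters of $x,y$ with those of
$x',y'$. Hence, given $a$ and $b$, each of $(x,y)$ and $(x',y')$ determines the
other. If $n_a$ keys have restriction $a$, the pattern therefore admits at most
$\sum_{a,b}\min\{n_a^2,n_b^2\}\le\sum_{a,b}n_an_b=n^2$ quadruples.
\end{proof}

\section{Cuckoo Hashing}

We first dispose of the lower bound in Theorem~\ref{thm:cuckoo}, using the
six-key obstruction of~\cite{PT12}. Their cube $[n^{1/3}]^3$ is a special case
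of the following.

\begin{observation}
Let $m=\Theta(n)$ and $b=\lfloor n^{1/3}\rfloor$. Suppose $S\supseteq A\times
B$, where $A\subseteq\Sigma^{c-1}$ has size $a=b^2$ and $B\subseteq\Sigma$ has
size $b$. Then cuckoo hashing fails with probability $\Omega(n^{-1/3})$.
\end{observation}

\begin{proof}
If three elements of $A$ collide under $h_0$ and two elements of $B$ collide
under $h_1$, then six keys compete for at most $2+3$ cells. The two events are
independent, and the second has probability at least
$1-e^{-b(b-1)/(2m)}=\Omega(n^{-1/3})$.

Let $Z$ count the colliding triples in $A$. A triple $\{x,y,z\}$ collides when
$h_0$ vanishes on the plane $\spn{x\oplus y,x\oplus z}$, so
$\E[Z]=\binom a3/m^2=\Theta(1)$. Two triples collide independently unless
their planes share a nonzero vector, say $x\oplus y=x'\oplus y'$. By
Lemma~\ref{lem:quad} applied to $A$, there are $O(a^4)$ such pairs of triples.
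Only $O(a^3)$ of them have equal planes, since this leaves two choices for
$z'$. Thus $\E[Z^2]\le\E[Z]^2+O(a^4/m^3+a^3/m^2)=O(1)$, and
$\Pr[Z>0]\ge\E[Z]^2/\E[Z^2]=\Omega(1)$.
\end{proof}

For the upper bound, put $\rho=n/m\le1/(1+\eps)$. Consider the bipartite
multigraph whose nodes are the cells, and in which each $x\in S$ is an edge
from $h_0(x)$ to $h_1(x)$. If cuckoo hashing fails, Hall's theorem gives a set
of edges with fewer endpoints than edges. A minimal such set is connected and
has no node of degree one. We call it an \emph{obstruction}.

A \emph{walk} will always have at least one edge, and never uses the same edge
twice in a row. It is specified by its sequence of keys and the side on which
it starts. Inside an obstruction, every walk can be continued.

\subsection{Heavy Differences}\label{sec:heavy}

Call a vector $d$ \emph{heavy} if $r(d)>n^{2/3}$, and \emph{light} otherwise.
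By Lemma~\ref{lem:quad}, at most $3^cn^{2/3}$ vectors are heavy. If distinct
keys $x,y$ share a node, then $h_0$ or $h_1$ vanishes on the nonzero vector
$x\oplus y$. Hence
\begin{equation}\label{eq:heavy}
\Pr[\text{two distinct keys with a heavy sum share a node}]
\le 2\cdot3^cn^{2/3}/m.
\end{equation}

\subsection{Seeds}

A walk is \emph{clean} if it repeats no node and its keys span no other key of
$S$. A \emph{seed} is a walk of independent keys that is not clean.

\begin{lemma}\label{lem:room}
Every obstruction $D$ contains a seed that does not span all keys of $D$.
\end{lemma}

\begin{proof}
An edge that extends a clean walk is not on that walk, so it lies outside its
span. Thus a walk whose proper prefixes are clean has independent keys, and a
shortest unclean walk in $D$ is a seed. We are done if it has fewer than
$k=\dim\spn D$ edges. Suppose, then, that all walks in $D$ with fewer than $k$
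edges are clean. Since $D$ has at least three edges, $k\ge3$, and so $D$ has no
parallel edges.

Take a walk $P$ of $k-2$ edges starting at a node of degree at least three in
$D$. It is a path of independent keys. It can be extended by two edges
$e_1,e_2$ at its start, and by an edge $e_3$ at its end. Each of the three
extended walks is clean. Therefore each $e_i$ leads to a node off $P$, so the
three edges are distinct. Moreover, $e_i$ is the only key of $S$ in the coset
$e_i\oplus\spn P$.

But $\spn P$ has only three other cosets in $\spn D$, and $\spn P$ itself
contains no keys of $S$ besides those of $P$. So $D=P\cup\{e_1,e_2,e_3\}$ has
$k+1$ edges. It also has at least $k+1$ nodes: the $k-1$ nodes of $P$, and the
far ends of $e_1$ and $e_2$. This contradicts that $D$ is an obstruction.
\end{proof}

\begin{lemma}\label{lem:seeds}
The expected number of seeds with $j$ edges is $O(j^{4c+3}\rho^{j-1})$.
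\end{lemma}

\begin{proof}
Fix a starting side. A sequence of $j$ independent keys forms a walk with
probability $m^{-(j-1)}$. Given this, its nodes are independent and uniform on
their sides, so some node repeats with probability at most $j^2/m$. Seeds that
repeat a node thus contribute at most $j^2\rho^j$.

Next we count the sequences that span another key $y\in S$. This key is the
sum of at least three keys of the sequence. Choose the indices of three of
them, $x,x',x''$, in at most $j^3$ ways, and choose the other $j-3$ keys in at
most $n^{j-3}$ ways. These other keys span $w=x\oplus x'\oplus x''\oplus y$, so
Lemma~\ref{lem:span} leaves at most $j^{4c}$ choices for $w$. Then
Lemma~\ref{lem:quad} leaves at most $3^cn^2$ choices for $(x,x',x'',y)$. We get
at most $3^cj^{4c+3}n^{j-1}$ sequences, which contribute at most
$3^cj^{4c+3}\rho^{j-1}$.
\end{proof}

\subsection{Tails}

Let $X$ be a sequence of $j$ independent keys. A \emph{tail} of $X$ of length
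$\ell\ge1$ is a walk $y_0,y_1,\dots,y_{\ell+1}$ such that
\begin{itemize}
\item the keys $X,y_1,\dots,y_\ell$ are independent;
\item $y_0\in\spn X$ and $y_{\ell+1}\in\spn{X,y_1,\dots,y_\ell}$;
\item $y_\ell\oplus y_{\ell+1}$ is light.
\end{itemize}

\begin{lemma}\label{lem:tails}
Given any values of $h_0$ and $h_1$ on $\spn X$, the expected number of tails
of $X$ of length $\ell$ is at most $4(j+\ell)^{3c}\rho^{\ell-1}n^{2/3}/m$.
\end{lemma}

\begin{proof}
Let $k=j+\ell$. By Lemma~\ref{lem:span}, there are at most $2k^c$ choices for
$y_0$ and the starting side. Each of $y_1,\dots,y_{\ell-1}$ has at most $n$
choices. Being outside the span of $X$ and the earlier keys, it meets its
predecessor on the required side with probability $1/m$. So the expected
number of prefixes $y_0,\dots,y_{\ell-1}$ is at most $2k^c\rho^{\ell-1}$.

Fix a prefix, and condition on $h_0$ and $h_1$ on
$W=\spn{X,y_1,\dots,y_{\ell-1}}$, a span of $k-1$ keys. We have
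$y_{\ell-1}\in W$ and $y_\ell\notin W$, and the tail can end in two ways.
\begin{itemize}
\item If $y_{\ell+1}\in W$, there are at most $k^c$ choices for $y_{\ell+1}$
and $n$ for $y_\ell$. Both hash values of $y_\ell$ are prescribed by its
neighbors in the walk, and they come out right with probability $1/m^2$.
\item Otherwise $d=y_\ell\oplus y_{\ell+1}\in W$. There are at most $k^{2c}$
choices for $d$, and then $r(d)\le n^{2/3}$ choices for $y_\ell$, which meets
$y_{\ell-1}$ on the required side with probability $1/m$.
\end{itemize}
The expected number of endings is at most
$k^cn/m^2+k^{2c}n^{2/3}/m\le2k^{2c}n^{2/3}/m$.
\end{proof}

\subsection{The Union Bound}

Suppose there is an obstruction $D$, and that the event in \eqref{eq:heavy}
does not occur. Let $X$ be the seed from Lemma~\ref{lem:room}. Since $D$ is
connected, two of its edges $y_0\in\spn X$ and $y_1\notin\spn X$ share a node.
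Continue the walk $y_0,y_1,\dots$ in $D$ up to the first key spanned by $X$ and
the preceding keys. This walk is a tail of $X$.

Whether a sequence $X$ with a given starting side is a seed depends only on
the hash values on $\spn X$. We may therefore multiply the bounds of
Lemmas~\ref{lem:seeds} and~\ref{lem:tails}. The probability that some seed has
a tail is at most
\[
\frac{n^{2/3}}m\sum_{j,\ell\ge1}O\big((j+\ell)^{7c+3}\rho^{j+\ell-2}\big)
=O\big(n^{2/3}/m\big),
\]
since $\rho\le1/(1+\eps)$. Adding \eqref{eq:heavy}, the failure probability is
$O(n^{2/3}/m)=O(n^{-1/3})$. This proves Theorem~\ref{thm:cuckoo}.

\section{Concentration Bounds}

We turn to Theorem~\ref{thm:conc}. Its two regimes have separate proofs.

\subsection{Many Bins}\label{sec:groups}

Following~\cite{PT12}, we reveal the table entries one at a time. The
position-characters of $q$ come first. The others follow in order of
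decreasing frequency in $S$. The \emph{group} $G_\alpha$ consists of the keys
of $S$ whose last position-character in this order is $\alpha$. We consider
only nonempty groups, so $\alpha$ does not belong to $q$. Just before
$h(\alpha)$ is revealed, we know $h(q)$, and we know the hash values in
$G_\alpha$ up to a common xor with the uniform value $h(\alpha)$.

\begin{lemma}\label{lem:groups}
Every group has at most $g=2^cn^{1-1/c}$ keys.
\end{lemma}

\begin{proof}
This is clear unless $\alpha$ occurs in more than $n^{1-1/c}$ keys. In that
case, so does every earlier position-character outside $q$. Each of the other
$c-1$ positions then offers at most $1+n^{1/c}$ characters to the keys of
$G_\alpha$.
\end{proof}

Assume $m\ge n^{1-1/(2c)}$, so that $n\le m^2$ and $g/m\le2^cm^{-1/(2c)}$. Let
$t$ be a large integer constant, and call a group \emph{crowded} if it has more
than $K=t^c$ keys in one bin. By Lemma~\ref{lem:span}, some $t$ of these keys
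are independent. Summing over groups, bins, and sets of $t$ independent keys,
the probability that some group is crowded is at most
\[ nm\,(g/m)^t/t!\le m^{3-t/(2c)}\,2^{ct}/t!<m^{-\gamma}. \]

Let $J_\alpha$ indicate that $G_\alpha$ is not crowded, and let $X_\alpha$ be
the contribution of $G_\alpha$ to $X$. Given the entries before $\alpha$, the
value of $J_\alpha$ is known and $X_\alpha$ has mean $|G_\alpha|/m$. By
convexity, $e^{\lambda x/K}\le1+(e^\lambda-1)x/K$ for $x\in[0,K]$ and any real
$\lambda$. So the conditional mean of $J_\alpha e^{\lambda X_\alpha/K}$ is at
most $\exp((e^\lambda-1)|G_\alpha|/(mK))$. Multiplying over the groups, with
$J=\prod_\alpha J_\alpha$, we get
\[ \E[Je^{\lambda X/K}]\le\exp((e^\lambda-1)\mu/K). \]
Now apply Markov's inequality with $\lambda=\ln(1\pm\delta)$. The probability
that $J=1$ and $X$ lies beyond $(1\pm\delta)\mu$ is at most
$\big(e^{\pm\delta}/(1\pm\delta)^{1\pm\delta}\big)^{\mu/K}$, where $\delta<1$
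for the lower tail. These are the usual Chernoff bounds with $\mu/K$ in place
of $\mu$. Adding $\Pr[J=0]<m^{-\gamma}$ gives \eqref{eq:small}
and~\eqref{eq:large}.

\subsection{Few Bins}

Let $m\le n$ and $L=\ln(6cn^{\gamma+2})$. A \emph{$b$-block} is a maximal
subset of $S$ whose keys agree on positions $b+1,\dots,c$. A $b$-block of size
$\nu m$ is \emph{balanced} if every bin gets $\nu\pm L^b\max\{1,\sqrt\nu\}$ of
its keys. This depends only on $T_1,\dots,T_b$, as the other tables merely
permute the bins. The $0$-blocks are single keys and are always balanced. We
want the $c$-block $S$ to be balanced.

Fix all tables except $T_b$, and suppose that all $(b-1)$-blocks are balanced.
A $b$-block of size $\nu m$ splits into $(b-1)$-blocks of sizes $\nu_im$, each
shifted by its own entry of $T_b$. Their contributions $Y_i$ to a given bin are
independent, have means $\nu_i$, and satisfy
$|Y_i-\nu_i|\le M=L^{b-1}\max\{1,\sqrt\nu\}$. Furthermore,
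$\Var[Y_i]\le L^{2(b-1)}\nu_i$. For $\nu_i\ge1$ this is immediate from
balance, and for $\nu_i<1$ we have
$\Var[Y_i]=\E[Y_i(Y_i-\nu_i)]\le L^{b-1}\nu_i$. So the variances sum to at most
$M^2$. Using $e^z\le1+z+z^2$ for $|z|\le1$, the total $Y=\sum_iY_i$ satisfies
\[ \E[e^{\pm(Y-\nu)/M}]\le\prod_i(1+\Var[Y_i]/M^2)\le e. \]
Hence $\Pr[|Y-\nu|>LM]\le6e^{-L}$. There are at most $cn^2$ choices of $b$,
block, and bin, so all blocks are balanced with probability at least
$1-n^{-\gamma}$. This proves Theorem~\ref{thm:conc}.

\section{Minwise Independence}

For $c=1$ the hash function is truly random, so let $c\ge2$, and let $n$ be
large. The probability in Theorem~\ref{thm:min} is $\int_0^1f(p)\,dp$, where
$f(p)$ is the probability that no key of $S$ lands below $p$, given $h(q)=p$.
We condition on $h(q)=p$ and reveal the entries as in \S\ref{sec:groups}. Let
$\pi_\alpha$ be the probability, given the entries before $\alpha$, that some
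key of $G_\alpha$ lands below $p$.

\subsection{Lower Bound}

Let $p\le1/g$. A union bound and Bernoulli's inequality give
$1-\pi_\alpha\ge1-p|G_\alpha|\ge(1-pg)^{|G_\alpha|/g}$. Multiplying over the
groups,
\[ \int_0^1f(p)\,dp\ge\int_0^{1/g}(1-pg)^{n/g}\,dp=\frac1{n+g}
=\frac{1-O(n^{-1/c})}n. \]

\subsection{Upper Bound}

Two keys $x,y\in G_\alpha$ can both land below $p$ only if $h(x\oplus y)<2p$,
and this is decided before $h(\alpha)$ is revealed. Let $C_\alpha$ count such
pairs in $G_\alpha$, and let $C=\sum_\alpha C_\alpha$. By
inclusion--exclusion, $\pi_\alpha\ge p|G_\alpha|-pC_\alpha$.

Let $I$ indicate that no key of $S$ lands below $p$. Since
$(1-\pi_\alpha)e^{\pi_\alpha}\le1$, multiplying over the groups gives
$\E[I\exp(\sum_\alpha\pi_\alpha)]\le1$, and so $\E[Ie^{-pC}]\le e^{-pn}$. Put
$\eta=p\sqrt{\E[C^2]}$. From $1\le e^{-pC}+pC$ and Cauchy--Schwarz,
\[ f(p)=\E[I]\le e^{-pn}+\eta\sqrt{f(p)},
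\qquad\text{so}\qquad f(p)\le(e^{-pn/2}+\eta)^2. \]

It remains to bound $\eta$. The groups contain at most $ng/2$ pairs, and at
most $r(d)$ of them have sum $d$. If $d\ne d'$ are two such sums, then
$q,d,d'$ are linearly independent, because only $q$ has odd weight in each
position. The values $h(d)$ are thus uniform and pairwise independent given
$h(q)$. It follows that $\E[C]\le png$, and Lemma~\ref{lem:quad} gives
$\Var[C]\le2p\cdot3^cn^2$. Writing $s=pn$, we get
\[ \eta=O\big(s^2n^{-1/c}+s^{3/2}n^{-1/2}\big)=O\big((1+s^2)n^{-1/c}\big). \]

Finally, choose $L=\Theta(\log n)$ large enough, with $n/L$ a power of two. By
\eqref{eq:small} with $n/L$ bins and $\delta=1/2$, the unconditional
probability that no key of $S$ lands in $[0,L/n)$ is $O(n^{-2})$. Therefore
\begin{align*}
\Pr[h(q)<\min h(S)]
&\le O(n^{-2})+\frac1n\int_0^L\Big(e^{-s/2}+O\big((1+s^2)n^{-1/c}\big)\Big)^2ds\\
&\le O(n^{-2})+\frac{1+O(n^{-1/c})+O(L^5n^{-2/c})}n
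=\frac{1+O(n^{-1/c})}n.
\end{align*}
This proves Theorem~\ref{thm:min}.

\begin{thebibliography}{BCLMO10}

\bibitem[AKKRT20]{AKKRT20}
A.~Aamand, J.~B.~T. Knudsen, M.~B.~T. Knudsen, P.~M.~R. Rasmussen, and
M.~Thorup. Fast hashing with strong concentration bounds. In \emph{Proc.\
STOC}, 2020. arXiv:1905.00369.

\bibitem[AKT18]{AKT18}
A.~Aamand, M.~B.~T. Knudsen, and M.~Thorup. Power of $d$ choices with simple
tabulation. In \emph{Proc.\ ICALP}, 2018. arXiv:1804.09684.

\bibitem[AT19]{AT19}
A.~Aamand and M.~Thorup. Non-empty bins with simple tabulation hashing. In
\emph{Proc.\ SODA}, 2019. arXiv:1810.13187.

\bibitem[BCLMO10]{BCLMO10}
V.~Braverman, K.-M. Chung, Z.~Liu, M.~Mitzenmacher, and R.~Ostrovsky. AMS
without 4-wise independence on product domains. In \emph{Proc.\ STACS}, 2010.

\bibitem[DKRT15]{DKRT15}
S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg, and M.~Thorup. Hashing for
statistics over $k$-partitions. In \emph{Proc.\ FOCS}, 2015.

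\bibitem[DKRT16]{DKRT16}
S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg, and M.~Thorup. The power of two
choices with simple tabulation. In \emph{Proc.\ SODA}, 2016. arXiv:1407.6846.

\bibitem[DT14]{DT14}
S.~Dahlgaard and M.~Thorup. Approximately minwise independence with twisted
tabulation. In \emph{Proc.\ SWAT}, 2014. arXiv:1404.6724.

\bibitem[HT22]{HT22}
J.~B.~T. Houen and M.~Thorup. Understanding the moments of tabulation hashing
via chaoses. In \emph{Proc.\ ICALP}, 2022. arXiv:2205.01453.

\bibitem[PR04]{PR04}
R.~Pagh and F.~F. Rodler. Cuckoo hashing. \emph{Journal of Algorithms},
51(2):122--144, 2004.

\bibitem[PT12]{PT12}
M.~P\v{a}tra\c{s}cu and M.~Thorup. The power of simple tabulation hashing.
\emph{Journal of the ACM}, 59(3), Article 14, 2012. arXiv:1011.5200.

\bibitem[TZ12]{TZ12}
M.~Thorup and Y.~Zhang. Tabulation-based 5-independent hashing with
applications to linear probing and second moment estimation. \emph{SIAM
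Journal on Computing}, 41(2):293--331, 2012.

\bibitem[Zob70]{Zob70}
A.~L. Zobrist. A new hashing method with application for game playing.
Technical Report 88, Computer Sciences Department, University of Wisconsin,
1970.

\end{thebibliography}
\end{document}
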